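\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{note}{Note}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Pos}{\mathscr{P}_t}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Markovian bridges: A short construction\\ and the role of the terminal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Chaumont and Uribe Bravo (2011) states that a Feller process
with continuous transition densities, conditioned to lie in a shrinking ball
around $y$ at time $t$, converges to a bridge which is weakly continuous in $y$.
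We give a short construction of these bridges from Scheff\'e's lemma and
completeness, with no tightness argument. It proves their statement, under fewer
hypotheses, for the Skorohod topology of the half-open interval $[0,t)$. On the
closed interval, where they claim it, the statement is false, as we show by a
counterexample. The same construction proves it on $[0,t]$ under a condition at
the terminal time which is necessary as well as sufficient, and which holds for
the L\'evy and Bessel processes that they consider.
\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

Our subject is the law of a Markov process which leaves $x$ at time $0$ and is
forced to be at $y$ at time $t$. The model case is Brownian motion, where adding a
suitable linear function to the path produces such a law for every $y$. These laws
disintegrate Wiener measure and depend continuously on $y$. Continuity is what
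gives a meaning to each individual bridge, since a disintegration is otherwise
determined only for almost every $y$. Kallenberg \cite{Kal} obtained weakly
continuous bridges of L\'evy processes by means of exchangeability. Fitzsimmons,
Pitman and Yor \cite{FPY} built bridges of Markov processes in duality, using time
reversal to control the path near $t$. Barczy and Pap \cite{BP} avoided duality by
working on a product space. Theorem~1 of Chaumont and Uribe Bravo \cite{CU}
asserts that weakly continuous bridges exist on Skorohod space for every Feller
process with continuous transition densities.

We give a much shorter construction than that of \cite{CU}. It does not recover
their theorem at full strength, because \emph{that theorem is false as stated}
(Theorem~\ref{thm:counter} below). The faulty step is in Section~3.2 of \cite{CU}.
There the probability of leaving a small ball in time $h$ is bounded by
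$\|P_h-\mathrm{Id}\|$, and this bound is taken to vanish as $h\to0$. The Feller
property only gives $\|P_h\phi-\phi\|\to0$ for each fixed $\phi$; for Brownian
motion the operator norm equals $2$. \c{C}etin and Danilova \cite{CD} quote the
theorem with norm continuity as a hypothesis, and they impose conditions at the
terminal time in their own work on diffusions. We know of no earlier
counterexample.

We prove that the terminal instant is the only obstruction, and we determine
exactly when this obstruction is absent. Our construction thus covers every case
in which the conclusion of \cite{CU} is true.

\subsection{Statement of the results}

Let $(S,\rho)$ be a locally compact metric space with a countable base. Let
$(\PP_w)_{w\in S}$ be a Markovian family on the space $D_\infty$ of c\`adl\`ag paths
$[0,\infty)\to S$, with canonical process $X$, filtration $(\F_s)$ and transition
kernels $P_s$. The family is \emph{Feller} if $(P_s)$ is a strongly continuous
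semigroup on $C_0(S)$. We assume that $P_s(w,dz)=p_s(w,z)\,\mu(dz)$ for all $s>0$,
where $\mu$ is $\sigma$-finite. Fix $x\in S$ and $t>0$, and put
$\Pos=\{y:p_t(x,y)>0\}$. The hypotheses of \cite{CU} are:
\begin{itemize}
\item[(H1)] $z\mapsto p_s(w,z)$ is continuous for all $w\in S$ and $0<s\le t$;
\item[(H2)] $p_t(x,y)=\int p_s(x,w)\,p_{t-s}(w,y)\,\mu(dw)$ for all $y\in\Pos$ and
$0<s<t$;
\item[(H3)] $s\mapsto p_s(w,z)$ is continuous on $(0,\infty)$ for all $w,z\in S$.
\end{itemize}
We impose (H1) for every starting point $w$, which is how it is used in \cite{CU}.

Two path spaces will appear. The first is the space $D_t$ of c\`adl\`ag paths on
$[0,t]$, with the Skorohod $J_1$ topology. The second is
$D_t^\circ=D([0,t),S)\times S$, whose elements are the paths $f:[0,t]\to S$ that
are c\`adl\`ag on $[0,t)$. It carries the product of the Skorohod topology of
$[0,t)$ and the topology of $S$ for the last value $f(t)$.

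\begin{definition}
Let $\Omega$ be $D_t$ or $D_t^\circ$. We say that \emph{the bridge theorem holds on
$\Omega$} if, for every $y\in\Pos$, the laws $\PP_x(\,\cdot\mid X_t\in B_\delta(y))$
converge weakly on $\Omega$ as $\delta\to0$ to a law $\PP^t_{x,y}$, and
\begin{itemize}
\item[(i)] $y\mapsto\PP^t_{x,y}$ is weakly continuous on $\Pos$;
\item[(ii)] for all bounded Borel functions $F$ on $\Omega$ and $g$ on $S$,
\[
\EE_x\bigl(F\,g(X_t)\bigr)=\int_{\Pos}\EE^t_{x,y}(F)\,g(y)\,p_t(x,y)\,\mu(dy).
\]
\end{itemize}
\end{definition}

Theorem~1 of \cite{CU} claims that the bridge theorem holds on $D_t$ for Feller
families satisfying (H1)--(H3); the space is specified in Theorem~5 of that paper.
Our first result needs neither the Feller property nor (H3).

\begin{theorem}\label{thm:open}
Under \textup{(H1)} and \textup{(H2)}, the bridge theorem holds on $D_t^\circ$.
Moreover, $\PP^t_{x,y}(X_t=y)=1$ and, for $0<s<t$,
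\begin{equation}\label{eq:lac}
\PP^t_{x,y}=M_s\cdot\PP_x\ \text{ on }\F_s,\qquad\text{where }
M_s=\frac{p_{t-s}(X_s,y)}{p_t(x,y)}.
\end{equation}
\end{theorem}

It pays to condition on arbitrary small sets, and not only on balls. For
$y\in\Pos$, we write $A\to y$ when $A$ ranges over Borel sets with $\mu(A)>0$ and
$\sup_{z\in A}\rho(z,y)\to0$. Balls qualify: by right-continuity,
$P_s(y,B_\delta(y))>0$ for small $s$, so that $\mu(B_\delta(y))>0$. Since
$p_t(x,\cdot)$ is bounded away from zero near $y$, we eventually have
$\mu(A)<\infty$ and $P_t(x,A)>0$. By (H1),
\begin{equation}\label{eq:avg}
\frac{P_s(w,A)}{\mu(A)}\longrightarrow p_s(w,y)\quad\text{as }A\to y,
\qquad w\in S,\ 0<s\le t.
\end{equation}
The \emph{terminal condition} at $y$ is
\begin{equation}\tag{T}
\lim_{h\to0}\,\limsup_{A\to y}\,
\PP_x\Bigl(\sup_{t-h\le r\le t}\rho(X_r,y)>\eps\Bigm| X_t\in A\Bigr)=0
\qquad\text{for all }\eps>0.
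\end{equation}

\begin{theorem}\label{thm:closed}
For a Feller family satisfying \textup{(H1)} and \textup{(H2)}, the bridge theorem
holds on $D_t$ if and only if \textup{(T)} holds at every $y\in\Pos$. In that case
the bridges satisfy \eqref{eq:lac} and $\PP^t_{x,y}(X_{t-}=X_t=y)=1$.
\end{theorem}

Condition (T) can be checked through a local condition which involves neither $x$
nor $t$. Let $\Gamma_{h,\eps}=\{\sup_{r\le h}\rho(X_r,y)\le\eps\}$ and
$\mu_{h,\eps}(A)=\int\PP_w(\Gamma_{h,\eps},\,X_h\in A)\,\mu(dw)$. The condition is
\begin{equation}\tag{H4}
\liminf_{h\to0}\,\liminf_{A\to y}\,\frac{\mu_{h,\eps}(A)}{\mu(A)}\ge1
\qquad\text{for all }\eps>0.
\end{equation}

\begin{proposition}\label{prop:local}
Assume \textup{(H1)--(H3)} and let $y\in\Pos$. Then \textup{(H4)} at $y$ implies
\textup{(T)} at $y$. If $(s,z)\mapsto p_s(x,z)$ is continuous at $(t,y)$, the two
conditions are equivalent.
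\end{proposition}

\begin{corollary}\label{cor}
For a Feller family satisfying \textup{(H1)--(H3)}, the bridge theorem holds on
$D_t$ in each of the following cases.
\begin{itemize}
\item[\textup{(a)}] There is a Feller family $(\hat\PP_z)$ such that
$\int f\,P_sg\,d\mu=\int g\,\hat P_sf\,d\mu$ for all $s>0$ and all Borel
$f,g\ge0$.
\item[\textup{(b)}] For all $y\in\Pos$ and $\eps>0$, the number
$\eta(h)=\sup\{p_s(w,z):0<s\le h,\ \rho(w,y)\ge\eps,\ \rho(z,y)\le h\}$ tends to
$0$ with $h$.
\item[\textup{(c)}] $\|P_h-\mathrm{Id}\|\to0$ in operator norm as $h\to0$.
\end{itemize}
\end{corollary}

Case (a) yields the examples of \cite{CU}, and case (c) is the hypothesis quoted in
\cite{CD}. Some additional hypothesis is unavoidable.

\begin{theorem}\label{thm:counter}
There are a Feller family on a closed set $S\subset\mathbb{R}$, a Radon measure $\mu$
and points $x,y\in S$ with the following properties. The density $p_s(w,z)$ is
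jointly continuous on $(0,\infty)\times S\times S$ and satisfies the
Chapman--Kolmogorov equations everywhere. For every $t>0$ we have $p_t(x,y)>0$, but
the laws $\PP_x(\,\cdot\mid X_t\in B_\delta(y))$ have no weak limit point as
$\delta\to0$. This is so on $D_t$ and also on $D_\infty$, whether or not the paths
are stopped at $t$.
\end{theorem}

Several ingredients of our proofs are known. The density \eqref{eq:lac} and the use
of time reversal are found in \cite{FPY}, and the application of Scheff\'e's lemma
is that of \cite{CU}. Conditioning on arbitrary shrinking sets, and the fact that
the resulting limits form a continuous disintegration, go back to Tjur \cite{Tjur};
see also \cite{Pf}. Replacing tightness by approximation and completeness is the
device of Dehling, Durieu and Voln\'y \cite[Theorem~2]{DDV}, which refines
\cite[Theorem~3.2]{Bil}. We prove these steps below in the form that we need. We
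take for granted the strong Markov property of Feller processes, Dynkin's formula
and the absence of jumps at fixed times \cite{EK,RY}. The other theorems of
\cite{CU} are not examined here.

Section~\ref{sec:examples} derives Corollary~\ref{cor} and applies it to examples.
Section~\ref{sec:construction} contains the proofs of Theorems~\ref{thm:open}
and~\ref{thm:closed} and of Proposition~\ref{prop:local}.
Section~\ref{sec:counter} gives the counterexample.

\section{Examples of weakly continuous bridges}\label{sec:examples}

By Theorem~\ref{thm:closed} and Proposition~\ref{prop:local}, to prove
Corollary~\ref{cor} it is enough to check (H4) or (T) at a given $y\in\Pos$.

\subsection{Bridges of processes in duality}

Assume (a), and let $r_i=ih2^{-n}$ for $0\le i\le2^n$. By repeated use of duality,
the vector $(X_{r_i})_i$ under $\int\PP_w\,\mu(dw)$ has the same distribution as
$(X_{h-r_i})_i$ under $\int\hat\PP_z\,\mu(dz)$. A right-continuous path stays in a
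closed set during $[0,h]$ if and only if it does so at all these dyadic times.
Letting $n\to\infty$, we get, when $\mu(A)<\infty$,
\[
\mu_{h,\eps}(A)=\int_A\hat\PP_z(\Gamma_{h,\eps})\,\mu(dz).
\]
Take a continuous $\phi:S\to[0,1]$ with $\phi(y)=1$ and with compact support in
$B_\eps(y)$. Given $\alpha>0$, take $g$ in the domain of the generator $\hat L$ with
$\|g-\phi\|\le\alpha$. Let $\tau=\inf\{r:\rho(X_r,y)>\eps\}$. Then $\phi(X_\tau)=0$
when $\tau<\infty$, so Dynkin's formula gives
\[
\hat\PP_z(\Gamma_{h,\eps})\ge\hat\EE_z\,\phi(X_{\tau\wedge h})
\ge\phi(z)-2\alpha-h\|\hat Lg\|.
\]
Letting $z\to y$, then $h\to0$, then $\alpha\to0$ proves (H4).

\subsection{Bridges of L\'evy and Bessel processes}

Let $\xi$ be a real L\'evy process whose characteristic function is integrable at
every positive time; subordinators are regarded as processes on $\mathbb{R}$. By
Fourier inversion its densities are jointly continuous, and bounded at each
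positive time, which gives (H1)--(H3) for Lebesgue measure. Case (a) applies, with
dual process $-\xi$.

The Bessel process of index $\nu>-1$ is a Feller process on $[0,\infty)$. With
respect to $\mu(dz)=z^{2\nu+1}dz$ it has the density
\[
p_s(w,z)=s^{-1}(wz)^{-\nu}e^{-(w^2+z^2)/2s}I_\nu(wz/s),
\]
extended by continuity to $wz=0$. This function is jointly continuous, and it is
bounded in $w$ locally uniformly in $z$, so (H1)--(H3) hold. It is symmetric, so
case (a) applies. The law on $\F_t$ of a Bessel process with drift is that of a
Bessel process weighted by a positive function of $X_t$. The same bridges therefore
disintegrate it, and convergence follows from \eqref{eq:mixture} below.

\subsection{Bridges without duality}

Assume (b), which holds for instance under Gaussian upper bounds on $p$. Let $h<\eps$
and $A\subset B_h(y)$, and put $\tau=\inf\{r\ge t-h:\rho(X_r,y)>\eps\}$. On
$\{X_t\in A\}$, the event in (T) implies $\tau<t$, and then $\rho(X_\tau,y)\ge\eps$.
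By the strong Markov property,
\[
\PP_x(\tau<t,\,X_t\in A)=\EE_x\bigl(P_{t-\tau}(X_\tau,A);\,\tau<t\bigr)
\le\eta(h)\,\mu(A).
\]
Dividing by $P_t(x,A)$ and using \eqref{eq:avg} gives (T).

Assume (c). The generator is then bounded, say with norm $c$, so that
$1-P_h(w,\{w\})\le\|P_h-\mathrm{Id}\|\le e^{ch}-1$. The probability of remaining at
$w$ during $[0,h]$ is thus $\lim_nP_{h2^{-n}}(w,\{w\})^{2^n}\ge e^{-ch}$. Hence
$\mu_{h,\eps}(A)\ge e^{-ch}\mu(A)$ for $A\subset B_\eps(y)$, and (H4) follows.

\section{Construction and weak continuity of the bridges}\label{sec:construction}

\subsection{Heuristics}

Write $\QQ_A=\PP_x(\,\cdot\mid X_t\in A)$. Up to any time $s<t$, these laws converge
in total variation as $A\to y$. If the part of the path after time $s$ counts for
little in the metric of the path space, they therefore form a Cauchy family. On
$D_t^\circ$ this is built into the topology, while on $D_t$ it is condition (T).
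Because all small sets $A$ are allowed, continuity in $y$ and the disintegration
formula need no further estimate.

\subsection{The proof}

We use two standard facts. Replace $\rho$ by an equivalent complete metric bounded
by $1$; this changes neither the meaning of $A\to y$ nor condition (T).

First, on each space $\Omega$ the Borel $\sigma$-field is generated by the
coordinates, and the topology is given by a complete separable metric $d$ such that,
whenever $f=g$ on $[0,s)$,
\begin{equation}\label{eq:metric}
d(f,g)\le
\begin{cases}
(t-s)/t+\rho(f(t),g(t)), & \text{if }\Omega=D_t^\circ,\\[2pt]
\sup_{s\le r\le t}\rho(f(r),g(r)), & \text{if }\Omega=D_t.
\end{cases}
\end{equation}
On $D_t$ take the metric $d^\circ$ of \cite[Section~12]{Bil}; see
\cite[Section~2]{Wh} for general $S$. On $D_t^\circ$, map $[0,t)$ onto $[0,\infty)$
by $r\mapsto\log(t/(t-r))$ and add $\rho(f(t),g(t))$ to the metric of
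\cite[Section~3.5]{EK}. Both bounds come from choosing the identity as the time
change.

Second, let $\mathscr{L}$ be the set of $1$-Lipschitz functions
$F:\Omega\to[-1,1]$. Then
\[
\beta(\QQ,\QQ')=\sup_{F\in\mathscr{L}}|\QQ(F)-\QQ'(F)|
\]
is a complete metric for weak convergence of probability measures on $\Omega$
\cite[Sections~11.3 and~11.5]{Dud}.

\begin{proof}[Proof of Theorem~\ref{thm:open} and of sufficiency in
Theorem~\ref{thm:closed}]
Let $\Omega=D_t^\circ$, or let $\Omega=D_t$ and assume (T) throughout $\Pos$. Fix
$y\in\Pos$.

\emph{Step 1: Convergence before time $t$.} Let $0<s<t$. By the Markov property,
the density of $\QQ_A$ with respect to $\PP_x$ on $\F_s$ is
$M_s^A=P_{t-s}(X_s,A)/P_t(x,A)$. By \eqref{eq:avg}, $M_s^A\to M_s$ pointwise as
$A\to y$, and $\EE_x(M_s)=1$ by (H2). Scheff\'e's lemma gives
\begin{equation}\label{eq:scheffe}
\EE_x|M^A_s-M_s|\longrightarrow0\quad\text{as }A\to y.
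\end{equation}

\emph{Step 2: Convergence on $\Omega$.} Let $X^s$ be the path equal to $X$ on
$[0,s)$ and to $y$ on $[s,t]$. It is $\F_s$-measurable, so replacing $F(X)$ by
$F(X^s)$ for $F\in\mathscr{L}$ shows that
\[
\beta(\QQ_A,\QQ_{A'})\le\QQ_A\bigl(d(X,X^s)\bigr)+\QQ_{A'}\bigl(d(X,X^s)\bigr)
+\EE_x|M_s^A-M_s^{A'}|.
\]
Let $A,A'\to y$ and then $s\uparrow t$. The last term vanishes by
\eqref{eq:scheffe}. The first two vanish by \eqref{eq:metric}, together with (T)
when $\Omega=D_t$. By completeness, $\QQ_A$ has a weak limit $\PP^t_{x,y}$ as
$A\to y$, and in particular along balls.

\emph{Step 3: Continuity and disintegration.} Given $\eps>0$, Step~2 provides an
open neighbourhood $V\subset\Pos$ of $y$ such that
$\beta(\QQ_A,\PP^t_{x,y})\le\eps$ for all Borel $A\subset V$ with $\mu(A)>0$.
Letting $A$ shrink to a point $z\in V$ gives
$\beta(\PP^t_{x,z},\PP^t_{x,y})\le\eps$, which is (i). Write $m=P_t(x,\cdot)$. The
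two inequalities show that, for $F\in\mathscr{L}$ and all Borel $A\subset V$,
\[
\Bigl|\EE_x(F;\,X_t\in A)-\int_A\EE^t_{x,z}(F)\,m(dz)\Bigr|\le2\eps\,m(A).
\]
Countably many such neighbourhoods cover $\Pos$. By additivity, the bound holds for
every Borel $A\subset\Pos$, and since $\eps$ is arbitrary its left-hand side is
zero. As $\mathscr{L}$ determines finite measures on $\Omega$ and $m(\Pos)=1$, this
is (ii).

It remains to identify the limit. The map $f\mapsto f(t)$ is continuous, so $X_t=y$
almost surely under $\PP^t_{x,y}$. Weak convergence implies that of the
finite-dimensional distributions at times outside a countable set. By
\eqref{eq:scheffe} and right-continuity, $\PP^t_{x,y}$ and $M_u\cdot\PP_x$ therefore
agree on $\F_s$ whenever $s<u<t$. Finally, $M_u\cdot\PP_x$ and $M_s\cdot\PP_x$ agree
on $\F_s$, both being the limit of $\QQ_A$ there. This proves \eqref{eq:lac}.
\end{proof}

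\subsection{The terminal condition}

\begin{proof}[End of the proof of Theorem~\ref{thm:closed}]
Suppose that (i) and (ii) hold on $D_t$. Then, weakly on $D_t$,
\begin{equation}\label{eq:mixture}
\QQ_A=\frac1{m(A)}\int_A\PP^t_{x,z}\,m(dz)\longrightarrow\PP^t_{x,y}
\quad\text{as }A\to y.
\end{equation}
The maps $f\mapsto f(t)$ and $f\mapsto f(t-)$ are continuous on $D_t$, and
$\PP_x(X_{t-}=X_t)=1$ by the Feller property. Hence $\PP^t_{x,y}(X_{t-}=X_t=y)=1$.
Let $C_h=\{\sup_{t-h\le r\le t}\rho(X_r,y)\ge\eps\}$. A time change close to the
identity maps $[t-h,t]$ into $[t-2h,t]$, so the closure of $C_h$ lies in $C_{2h}$.
By the portmanteau theorem, $\limsup_{A\to y}\QQ_A(C_h)\le\PP^t_{x,y}(C_{2h})$, and
the right-hand side tends to $0$ with $h$. This is (T).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $q_{h,\eps}(A)=\QQ_A(\sup_{t-h\le r\le t}\rho(X_r,y)\le\eps)$. Both
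$q_{h,\eps}$ and $\mu_{h,\eps}$ increase with $\eps$, so only small $\eps$ matter.
By the Markov property at time $t-h$,
\begin{equation}\label{eq:stay}
q_{h,\eps}(A)=\frac1{P_t(x,A)}\int_{\{\rho(w,y)\le\eps\}}
\PP_w(\Gamma_{h,\eps},\,X_h\in A)\,P_{t-h}(x,dw).
\end{equation}
As $h\to0$ and $B\to y$ simultaneously, Fatou's lemma, (H3), \eqref{eq:avg} and
(H2) give
\[
\liminf\frac{P_{t-h}(x,B)}{\mu(B)}
=\liminf\int p_{t/2-h}(x,w)\,\frac{P_{t/2}(w,B)}{\mu(B)}\,\mu(dw)\ge p_t(x,y).
\]
So for each $c<p_t(x,y)$ we have $P_{t-h}(x,\cdot)\ge c\mu$ on
$\{\rho(\cdot,y)\le\eps\}$ once $h$ and $\eps$ are small. Then \eqref{eq:stay}
yields $q_{h,\eps}(A)\ge c\,\mu_{h,\eps}(A)/P_t(x,A)$. By (H4) and \eqref{eq:avg},
\[
\liminf_{h\to0}\,\liminf_{A\to y}\,q_{h,\eps}(A)\ge c/p_t(x,y),
\]
and letting $c\uparrow p_t(x,y)$ gives (T).

Under joint continuity, for each $C>p_t(x,y)$ we also have
$P_{t-h}(x,\cdot)\le C\mu$ on $\{\rho(\cdot,y)\le\eps\}$ once $h$ and $\eps$ are
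small. Then $q_{h,\eps}(A)\le C\mu_{h,\eps}(A)/P_t(x,A)$, and (T) implies (H4) on
letting $C\downarrow p_t(x,y)$.
\end{proof}

\section{A Feller process without weakly continuous bridges}\label{sec:counter}

We prove Theorem~\ref{thm:counter} with a process which can get from $x$ to the
vicinity of $y$ only by a quick detour through a distant state, and which then
leaves that vicinity at once.

\subsection{The process}

Let $S\subset\mathbb{R}$ consist of the points
\[
x=-1,\qquad y=0,\qquad b_n=2^{-n}\ (n\ge0),\qquad a_n=2n,\quad c_n=2n+1\ (n\ge1).
\]
This set is closed, and $0$ is its only non-isolated point. The states $b_0$ and
$c_n$ are absorbing. For $n\ge1$ the process moves as follows.
\begin{itemize}
\item It leaves $x$ at rate $1$, going to $a_n$ with probability $2^{-n}$.
\item It leaves $a_n$ at rate $2^{n+1}$, going to $b_n$ with probability $2^{-n}$
and to $c_n$ otherwise.
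\item It leaves $b_n$ at rate $2^n$, going to $b_{n-1}$.
\end{itemize}
From $0$ it behaves as the usual pure death process coming down from infinity.
Namely, let $e_k$ be independent exponential variables of rates $2^k$, and put
$T_n=\sum_{k>n}e_k$ for $n\ge0$ and $T_{-1}=\infty$. Then $X_0=0$ and $X_r=b_n$ for
$T_n\le r<T_{n-1}$. We have $T_n\downarrow0$, and after $T_n$ the process is the
chain started at $b_n$, independently of the past. So we obtain a Markovian family
with c\`adl\`ag paths, and the state $0$ is never occupied at a positive time.

The family is Feller. Indeed, let $f\in C_0(S)$. By right-continuity,
$P_sf(b_n)=\EE_0f(X_{T_n+s})\to P_sf(0)$, so $P_sf$ is continuous. It vanishes at
infinity because $P_sf(c_n)=f(c_n)$ and
$|P_sf(a_n)|\le|f(a_n)|+|f(c_n)|+2^{-n}\|f\|$. Lastly $P_sf\to f$ pointwise as
$s\to0$, and this implies uniform convergence \cite[Proposition~III.2.4]{RY}.

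\subsection{Its transition densities}

For $n\ge1$, let $\mu(\{b_n\})$ be the mean time spent at $b_n$ under $\PP_x$, that
is,
\[
\mu(\{b_n\})=2^{-n}\sum_{k\ge n}4^{-k}=\tfrac43\,8^{-n}.
\]
Give mass zero to the point $0$ and mass one to every other point. A transition
density is
\[
p_s(w,z)=\frac{P_s(w,\{z\})}{\mu(\{z\})}\quad(z\ne0),\qquad
p_s(w,0)=e^{-s}\,\one_{\{w=x\}}.
\]
The Chapman--Kolmogorov equations for $z\ne0$ follow from the Markov property. For
$z=0$ they follow from $P_s(w,\{x\})=e^{-s}\one_{\{w=x\}}$.

We now prove joint continuity. For $z\ne0$, the function $(s,w)\mapsto p_s(w,z)$ is
continuous because $\one_{\{z\}}\in C_0(S)$. It therefore suffices to show that, for
every $\eta>0$,
\begin{equation}\label{eq:unif}
p_s(w,b_n)\longrightarrow p_s(w,0)\quad\text{uniformly in $s\ge\eta$ and $w\in S$}.
\end{equation}
Let $n\ge1$ and start from $w\ne x$. Given that the process visits $b_n$, it leaves
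$b_n$ for good at a time distributed as $T_{n-1}=e_n+e_{n+1}+\cdots$ or as a partial
sum of this series. Since
$\EE\exp(2^{n-1}T_{n-1})=\prod_{j\ge1}(1-2^{-j})^{-1}=:K$ is finite, we get
\begin{equation}\label{eq:tail}
P_s(w,\{b_n\})\le K\exp(-2^{n-1}s),\qquad w\ne x.
\end{equation}
This is negligible compared with $8^{-n}$, which proves \eqref{eq:unif} for
$w\ne x$. For $w=x$, conditioning on the first jump gives
\[
p_s(x,b_n)=\int_0^se^{-(s-u)}\gamma_n(u)\,du,\qquad
\gamma_n(u)=\frac1{\mu(\{b_n\})}\sum_{k\ge1}2^{-k}P_u(a_k,\{b_n\}).
\]
By the choice of $\mu$, the function $\gamma_n$ is a probability density on
$(0,\infty)$. By \eqref{eq:tail}, $\int_\alpha^\infty\gamma_n(u)\,du\to0$ for every
$\alpha>0$. For $\alpha\le\eta\le s$ we have
\[
|p_s(x,b_n)-e^{-s}|\le\alpha+\int_\alpha^\infty\gamma_n(u)\,du,
\]
and \eqref{eq:unif} follows. In particular, (H1)--(H3) hold.

\subsection{Failure of convergence}

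We have $p_t(x,0)=e^{-t}>0$. Let $\delta\le2^{-n}$. Starting from $x$, the process
can be in $B_\delta(0)$ at time $t$ only if it has visited some $a_k$ with $k\ge n$.
Hence
\[
\PP_x\Bigl(\sup_{r\le t}X_r\ge2n\Bigm|X_t\in B_\delta(0)\Bigr)=1.
\]
The paths in a compact subset of $D_t$ or of $D_\infty$ are uniformly bounded on
$[0,t]$. So the conditional laws are not tight along any sequence $\delta\to0$,
whether or not the paths are stopped at $t$. By Prohorov's theorem they have no weak
limit point. This proves Theorem~\ref{thm:counter}. By \eqref{eq:mixture}, no weakly
continuous disintegration indexed by $\Pos$ exists on $D_t$ either.\qed

\begin{note}
In this example $M_s=e^s\one_{\{X_s=x\}}$, so the bridge of Theorem~\ref{thm:open}
waits at $x$ throughout $[0,t)$ and jumps to $0$ at time $t$. Compactness of $S$
does not save the statement on $D_t$. Delete the states $a_k$ and $c_k$, let $x$
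jump to $b_k$ with probability $3\cdot4^{-k}$ for $k\ge1$, and put
$\mu(\{b_n\})=4\cdot8^{-n}$ for $n\ge1$. The verification of the hypotheses is
unchanged. By \eqref{eq:scheffe}, $\QQ_A(X_{t-h}=x)\to1$ as $A\to0$, so (T) fails.
\end{note}

\end{document}
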